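\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\cR{{\mathcal R}}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\De{\Delta}
\def\Ga{\Gamma}
\def\diff{\operatorname{Diff}^1(M)}

\newtheorem{theo}{Theorem}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemm}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{rema}[theor]{Remark}
\newtheorem{defi}[theor]{Definition}

\begin{document}

\title[Homoclinic loops, non-domination, and cycles]
{Perturbations along homoclinic loops:\\
a short route from non-domination to cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Bonatti, Crovisier, D\'iaz, and
Gourmelon on the generation of heterodimensional cycles in homoclinic classes
that lack domination of two consecutive indices.

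The derivative is perturbed along three homoclinic orbits of the given saddle,
rather than along periodic orbits. This turns the transition matrices into
weighted transpositions, and the cycle is then written down in coordinates.
The construction needs only the classical Franks lemma and linear algebra. The
passage to robust cycles and tangencies uses the same two theorems as the
original proof.
\end{abstract}

\maketitle

\section{Introduction}

According to Palis' density conjecture, two configurations account for the
failure of hyperbolicity.

\smallskip

\noindent $\bullet$ {\bf Homoclinic tangencies:} a stable leaf and an unstable
leaf of one transitive hyperbolic set meet non-transversely.

\smallskip

\noindent $\bullet$ {\bf Heterodimensional cycles:} two transitive hyperbolic
sets $L$ and $K$, with stable bundles of different dimensions, satisfy
$W^u(L)\cap W^s(K)\neq\emptyset$ and $W^u(K)\cap W^s(L)\neq\emptyset$.

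\smallskip

Either one is \emph{robust} if it holds for the continuations of the sets under
all $C^1$-small perturbations. Tangencies can be created in a homoclinic class
as soon as it lacks domination at the index of its saddle \cite{G10}. Bonatti,
Crovisier, D\'iaz, and Gourmelon \cite{BCDG} found conditions under which
heterodimensional cycles can be created too. Our purpose is to give a simpler
proof of their theorem.

\subsection{Basic definitions}
Let $M$ be a closed manifold of dimension $d\geq3$. Closeness of
diffeomorphisms always refers to $\diff$. The \emph{stable index} of a saddle
$P$ is the dimension of its stable space, $P_g$ is its continuation, and
$W^s(P)$, $W^u(P)$ are the invariant manifolds of its orbit. The closure of
their transverse intersections is the \emph{homoclinic class} $H(P,f)$. Two
saddles are \emph{homoclinically related} if the unstable manifold of each has
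a transverse intersection with the stable manifold of the other.

The multipliers $\la_1,\dots,\la_d$ of a periodic point are numbered by
non-decreasing modulus, and $\chi_1\leq\dots\leq\chi_d$ are its Lyapunov
exponents. We say that the point has \emph{type $\CC_j$} if $\la_j$ and
$\la_{j+1}$ are non-real and conjugate, and no other multiplier has the same
modulus.

An invariant splitting $E\oplus F$ over an invariant set, with $\dim E=j$, is
\emph{$N$-dominated of index $j$} if $|Df^Nv|\leq\frac12|Df^Nw|$ for all unit
vectors $v\in E$ and $w\in F$ based at the same point. It is \emph{dominated}
if this holds for some $N$. A set containing a point of type $\CC_j$ has no
dominated splitting of index $j$.

\subsection{Cycles generated by lack of domination}

\begin{theo}[{\cite[Theorem 1]{BCDG}}]\label{t.main}
Let $P$ be a saddle of $f\in\diff$ of stable index $i\geq2$ such that
\begin{enumerate}
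\item $H(P,f)$ has no dominated splitting of index $i$,
\item $H(P,f)$ has no dominated splitting of index $i-1$,
\item $\chi_i(P)+\chi_{i+1}(P)\geq0$.
\end{enumerate}
Then every neighborhood of $f$ contains a diffeomorphism $g$ for which $P_g$
forms a heterodimensional cycle with a saddle $R_g\in H(P_g,g)$ of stable index
$i-1$.

One can require in addition that $P_g$ and $R_g$ lie in transitive hyperbolic
sets $L_g$ and $K_g$ that form a robust heterodimensional cycle and that each
have a robust homoclinic tangency.
\end{theo}

\begin{rema}\label{r.weak}
As in \cite[Remark 1.2(i)]{BCDG}, condition (3) can be weakened to:
\begin{enumerate}
\item[(3')] for each $\delta>0$, some saddle homoclinically related to $P$
satisfies $\chi_i+\chi_{i+1}\geq-\delta$.
\end{enumerate}
See Section~\ref{ss.weak}. We do not treat the variant in
\cite[Remark 1.2(ii)]{BCDG}, where (2) is replaced by a different hypothesis.
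\end{rema}

\subsection{Earlier work and the idea of the proof}
The proof in \cite{BCDG}, like Shinohara's proof of a three-dimensional version
\cite{S}, changes the spectrum of long periodic orbits. The difficulty is then
to keep these orbits homoclinically related to $P$. In \cite{BCDG} this
requires Gourmelon's isotopic Franks lemma \cite{G16}, the paths of cocycles of
Bochi and Bonatti \cite{BB}, and a further construction of paths of hyperbolic
cocycles over a horseshoe. A weak exponent and a strong homoclinic intersection
are obtained on different orbits, moved to a single orbit by a genericity
argument, and that orbit is bifurcated.

None of these steps is needed here. A homoclinic point is isolated in the
closure of its orbit, so the derivative there can be changed without breaking
the connection. Lack of domination of index $j$ gives in this way a homoclinic
orbit whose transition matrix exchanges the $j$-th and $(j+1)$-th eigenlines of
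$P$. Take such orbits $X$ for $j=i$ and $Y$ for $j=i-1$. An orbit $Z$ that
follows $X$ and then $Y$ is a tangency, and it lands on the same strong stable
leaf as $Y$. Closing $Z$ produces a saddle $R$, whose stable index is $i-1$ by
(3). Its stable manifold contains a small translate of a piece of that leaf, so
translating $Y$ connects $P$ to $R$.

Several ingredients are borrowed. Lemma~\ref{l.mane} is Ma\~n\'e's argument
\cite{M}, in the form used by Bochi and Viana \cite{BV}.
Proposition~\ref{p.minor} is a version of the main result of \cite{G10} when
$j=i$. For other indices it produces the ``bundle tangencies'' of \cite{G14},
where it is observed that they can be deduced from the techniques of
\cite{BCDG}; we obtain them directly and argue in the opposite direction.
Transitions that permute eigenlines come from \cite{BDP}, and affine models for
cycles and tangencies are used in \cite{BD08,S}. Two homoclinic orbits on one
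strong stable leaf are a known source of cycles, see \cite{CP,Li}. The rotation
argument of Lemma~\ref{l.inside} is of a classical kind, compare
\cite{DR,BD08}. From \cite{BCDG} we keep the device of pushing a homoclinic
point onto an eigendirection, and the plan of the last step: non-real
multipliers make the lack of domination robust, and then \cite{BDK} and
\cite{BD12} apply. These two results are used only for the second paragraph of
Theorem~\ref{t.main}.

\subsection*{Organization of the paper}
Section~\ref{s.tools} lists the results that we quote.

\smallskip
\noindent $\bullet$ In Section~\ref{s.loops} lack of domination is converted
into transition matrices that exchange two axes.

\smallskip
\noindent $\bullet$ In Section~\ref{s.cycle} the heterodimensional cycle is
built from these transitions.

\smallskip
\noindent $\bullet$ In Section~\ref{s.robust} we complete the proofs of
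Theorem~\ref{t.main} and Remark~\ref{r.weak}.

\section{Franks' lemma and robust cycles}\label{s.tools}

\subsection{Classical tools}

\begin{lemm}[Franks \cite{F}, see also \cite{M}]\label{l.franks}
For every neighborhood $\cU$ of a diffeomorphism there are a smaller
neighborhood $\cU'$ and $\eps>0$ as follows. Take $g\in\cU'$, a finite set
$\Sigma$, and linear maps $C_x$ of $T_xM$, $x\in\Sigma$, with
$\|C_x-I\|\leq\eps$. Then some $h\in\cU$ equals $g$ on $\Sigma$ and outside an
arbitrarily small neighborhood of $\Sigma$, and satisfies $Dh(x)=Dg(x)C_x$ for
$x\in\Sigma$.
\end{lemm}

The germ of $h$ at $x$ can be any $C^1$ germ with this value and derivative,
because interpolating between two tangent germs on a small ball is a
$C^1$-small change. We also use three standard facts; for the first one see
\cite[Appendix B]{BDV}.

\begin{enumerate}
\item[(F1)] $N$-domination of index $j$ passes to closures, and to Hausdorff
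limits of invariant sets of converging diffeomorphisms. As transverse
intersections persist, if $H(P,f)$ has no $N$-dominated splitting of index $j$,
then neither has $H(P_g,g)$ for $g$ near $f$.
\item[(F2)] $H(P,f)$ is the closure of the saddles homoclinically related to
$P$. If it is \emph{non-trivial} (not a single orbit), it has no isolated
points.
\item[(F3)] By shadowing, a hyperbolic set on which the dynamics is chain
transitive is contained in a transitive hyperbolic set.
\end{enumerate}

\subsection{Robust cycles and tangencies}
The next two theorems enter only in Section~\ref{ss.proof}, after the cycle has
been constructed.

\begin{theor}[{\cite[Theorem 1]{BDK}}]\label{t.bdk}
Suppose that two saddles whose stable indices differ by one form a
heterodimensional cycle, and that one of them has a non-trivial homoclinic
class. After an arbitrarily small perturbation, their continuations lie in
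transitive hyperbolic sets forming a robust heterodimensional cycle.
\end{theor}

\begin{theor}[{\cite[Theorem 1]{BD12}}]\label{t.bd}
There is a residual set $\cR\subset\diff$ as follows. Let $g\in\cR$ and let $P$
be a saddle of $g$ of stable index $j$. If $H(P,g)$ contains a saddle of another
stable index and has no dominated splitting of index $j$, then $P$ lies in a
transitive hyperbolic set with a robust homoclinic tangency.
\end{theor}

The last hypothesis is stated in \cite{BD12} as non-domination of
$E^s\oplus E^u$ over the saddles related to $P$. Ours implies this, by (F1) and
(F2).

\section{Homoclinic loops and their matrices}\label{s.loops}

From now on $f$, $P$, and $i$ are as in Theorem~\ref{t.main}. By (1), the class
$H(P,f)$ is non-trivial. In this section and the next, no perturbation moves
the orbit of $P$.

\subsection{Loops}\label{ss.loops}
We say that $P$ is \emph{diagonal} for $g$ if, for some multiple $\ell$ of its
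period and in some chart centered at $P$, the map $g^\ell$ coincides near $0$
with $A=\operatorname{diag}(\al_1,\dots,\al_d)$, where no three of the $\al_p$
are equal and
\begin{equation}\label{e.alpha}
0<\al_1\leq\dots\leq\al_i<1<\al_{i+1}\leq\dots\leq\al_d,
\qquad \al_i\al_{i+1}>1.
\end{equation}
An arbitrarily small perturbation of $f$ makes $P$ diagonal. Indeed, multiply
the return derivative by a scalar slightly larger than $1$, so that (3) becomes
strict. Approximate the result by a matrix whose eigenvalues are simple, have
arguments in $\pi\mathbb Q$, and have equal moduli only when conjugate. By
Lemma~\ref{l.franks} this matrix can be made the return map near $P$. One of
its powers is diagonalizable with positive eigenvalues.

In the chart, which we take to be a Euclidean ball, put
$$
E_j=\langle e_1,\dots,e_j\rangle,\qquad F_j=\langle e_{j+1},\dots,e_d\rangle.
$$
For a matrix $T$, let $\De_j(T)$ be the minor formed by the rows and columns of
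index $>j$, with $\De_d=1$. If $T$ is invertible, $\De_j(T)=0$ means that
$TF_j\cap E_j\neq\{0\}$.

\begin{defi}[Loops]
Let $P$ be diagonal for $g$. A \emph{loop} is an orbit segment from a point
$a\in F_i\setminus\{0\}$, its \emph{start}, to a point
$b=g^r(a)\in E_i\setminus\{0\}$, $r\geq1$, its \emph{end}, such that $g^\ell=A$
on a neighborhood of the compact set
$$
\{0\}\cup\{A^{-p}a:p\geq1\}\cup\{A^pb:p\geq0\}.
$$
Its \emph{matrix} is $T=Dg^r(a)$. The loop is \emph{affine} if
$g^r(a+v)=b+Tv$ for small $v$.
\end{defi}

Every homoclinic orbit of $P$ contains a loop. A loop can be \emph{lengthened}
to the loop from $A^{-q}a$ to $A^qb$, whose matrix is $A^qTA^q$. By
Lemma~\ref{l.franks}, a small perturbation makes a loop affine, with any
prescribed matrix close to $T$.

We shall always deal with finitely many loops, lying on distinct orbits. The
union $\Ga$ of these orbits and the orbit of $P$ is compact, and its
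non-periodic points are isolated in it. So a perturbation supported close
enough to finitely many points of one homoclinic orbit affects neither the
other loops nor the germ at $P$. We choose all supports in this way.

\subsection{Lack of domination yields a vanishing minor}

\begin{prop}\label{p.minor}
For every neighborhood $\cU$ of $f$ there is a smaller one $\cU'$ as follows.
Let $j\in\{i-1,i\}$, let $P$ be diagonal for $g\in\cU'$, and let finitely many
loops of $g$ be given. Then some $h\in\cU$ equals $g$ near $\Ga$ and has a
further loop, whose matrix satisfies $\De_j=0$.
\end{prop}

We first isolate the linear algebra.

\begin{lemm}\label{l.mane}
For each $\eps\in(0,1)$ there is $N$ as follows. Let $B=B_N\cdots B_1$ be a
product of isomorphisms between Euclidean spaces, and let $v,w$ be unit vectors
with $|Bv|\geq\frac12|Bw|$. Then there are linear maps $C_0,\dots,C_N$ with
$\|C_k-I\|\leq\eps$ such that $C_NB_N\cdots C_1B_1C_0\,w\in\RR\,Bv$.
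\end{lemm}

\begin{proof}
Let $v_k,w_k$ be the images of $v,w$ under $B_k\cdots B_1$, $0\leq k\leq N$. If
the lines $\RR v_k$ and $\RR w_k$ make an angle at most $\eps$ for some $k$, one
rotation $C_k$ suffices.

Otherwise put $\eta=\eps\sin\eps$ and $C_0u=u+\eps\langle u,w\rangle v$. For
$0<k<N$ let $C_k$ multiply $v_k$ by $1+\eta$ and be the identity on
$\RR w_k\oplus\{v_k,w_k\}^\perp$. Then $\|C_k-I\|\leq\eta/\sin\eps=\eps$.
Before $C_N$ is applied, the image of $w$ is $w_N+\eps(1+\eta)^{N-1}v_N$. Since
$|w_N|\leq2|v_N|$, its angle with $v_N$ is at most $\eps$ when $N$ is large in
terms of $\eps$. Take a rotation for $C_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.minor}]
Take $\cU'$ and $\eps$ from Lemma~\ref{l.franks} and $N$ from
Lemma~\ref{l.mane}. By (F1) we can shrink $\cU'$ so that $H(P,g)$ is
non-trivial and has no $N$-dominated splitting of index $i-1$ or $i$.

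By (F2), the transverse homoclinic orbits outside $\Ga$ are dense in $H(P,g)$.
Choose a loop in each of them. Define invariant bundles $E$ and $F$ along its
orbit by transporting $E_j$ from the end of the loop and $F_j$ from its start.
At some point $x$ of one of these orbits there are unit vectors $v\in E(x)$ and
$w\in F(x)$ with $|Dg^Nv|>\frac12|Dg^Nw|$. For otherwise $E\cap F=\{0\}$
everywhere, and $E\oplus F$ would extend to an $N$-dominated splitting of the
class.

Lengthen the corresponding loop so that it contains $x,\dots,g^{N+1}(x)$. This
does not change $E$ or $F$, because $A$ preserves $E_j$ and $F_j$. Insert the
maps of Lemma~\ref{l.mane} at $x,\dots,g^N(x)$ using Lemma~\ref{l.franks}. The
new matrix of the loop sends a non-zero vector of $F_j$ into $E_j$.
\end{proof}

\subsection{From a vanishing minor to a swap}

\begin{defi}[Swaps]
A \emph{$j$-swap} is an invertible matrix $S$ that exchanges the axes $\RR e_j$
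and $\RR e_{j+1}$ and preserves each of the other axes. It is \emph{positive}
if it preserves the orientation of $\langle e_j,e_{j+1}\rangle$, that is, if
$\De_{j-1}(S)\De_{j+1}(S)>0$.
\end{defi}

\begin{prop}\label{p.swap}
Suppose that the matrix $T$ of a loop satisfies $\De_j(T)=0$. After lengthening
the loop and making an arbitrarily small perturbation that keeps its orbit, the
matrix is a $j$-swap. If $\De_{j-1}(T)\De_{j+1}(T)>0$, the swap is positive.
\end{prop}

\begin{proof}
A matrix has $\De_j=0$ exactly when its lower right block of size $d-j$ factors
through $\RR^{d-j-1}$. So $\{\De_j=0\}$ is the image of a vector space under a
polynomial map. For $k\neq j$ the pullback of $\De_k$ is a non-zero polynomial,
as the matrix of the transposition $(j\ \,j+1)$ shows. After a small
perturbation we may thus assume that $\De_k(T)=0$ for $k=j$ only.

Gaussian elimination (the Bruhat decomposition) gives $T=T^+WT^-$, where $W$ is
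a signed permutation matrix and $T^+$, $T^-$ are upper and lower triangular,
respectively, with positive diagonals. We have
$\De_k(T)=\De_k(T^+)\De_k(W)\De_k(T^-)$. Hence the permutation preserves
$\{k+1,\dots,d\}$ exactly when $k\neq j$. So $W$ is a $j$-swap, and each
$\De_k(W)$ has the sign of $\De_k(T)$.

It remains to remove $T^\pm$. The two triangular groups with positive diagonal
are connected, so we can write
$$
(T^+)^{-1}=U_{q-1}\cdots U_0,\qquad (T^-)^{-1}=V_1\cdots V_q,
$$
with upper triangular $U_p$ and lower triangular $V_p$ as close to $I$ as we
like. Since the $\al_p$ are non-decreasing, conjugating to $A^pU_pA^{-p}$ and
$A^{-p}V_pA^p$ keeps the diagonal and does not increase the modulus of any
entry. These matrices are therefore also close to $I$. By Lemma~\ref{l.franks}
we can insert them at the points $A^pb$ and $A^{-p}a$, respectively. The
products telescope, and the loop from $A^{-q}a$ to $A^qb$ acquires the matrix
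$$
A^q\,U_{q-1}\cdots U_0\,T\,V_1\cdots V_q\,A^q=A^qWA^q.
$$
This is a $j$-swap, with the same signs as $W$.
\end{proof}

\section{Formation of the heterodimensional cycle}\label{s.cycle}

The goal of this section is the following statement.

\begin{prop}\label{p.cycle}
Arbitrarily close to $f$ there is a diffeomorphism having
\begin{itemize}
\item a saddle $R$ of stable index $i-1$ and type $\CC_i$ that forms a
heterodimensional cycle with $P$, and
\item a saddle $Q$ of type $\CC_{i-1}$ that is homoclinically related to $P$.
\end{itemize}
\end{prop}

The saddle $Q$ is needed only for the robust tangency of $K_g$. We prove the
proposition in Section~\ref{ss.pcycle}, after two lemmas on affine loops.

\subsection{Shifting and closing loops}
Consider finitely many affine loops of $g$. Around the end $b$ of each, fix a
closed ball meeting $\Ga$ only at $b$. To \emph{shift} the loop by a small
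vector $t$ is to replace $g$ by $\tau\circ g$, where $\tau(z)=z+\varphi(z)t$ and
$\varphi$ is a fixed bump function, supported in the ball and equal to $1$ near
$b$. The size of this perturbation tends to $0$ with $t$. Shifts do not affect
the past of any start or the future of any end. So $W^u(P)$ still contains a
neighborhood in $F_i$ of each start, and $W^s(P)$ a neighborhood in $E_i$ of
each end.

\begin{lemm}\label{l.shift}
There is $\rho>0$ such that every $h$ obtained by small enough shifts of the
loops has the following properties.
\begin{enumerate}
\item[(a)] If the loop from $a$ to $b=g^r(a)$, with matrix $T$, is shifted by
$t$, then $h^r(a+v)=b+t+Tv$ for $|v|\leq2\rho$.
\item[(b)] Let $b$ be any end and $a$ any start. If $n$ is large,
$|z-b|\leq2\rho$, and $|A^nz-a|\leq2\rho$, then $h^{n\ell}(z)=A^nz$. How large
$n$ must be does not depend on the shifts.
\end{enumerate}
\end{lemm}

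\begin{proof}
Item (a) follows from the choice of the balls. For (b), note that $h^\ell=A$ on
a neighborhood of $\{0\}\cup\{A^pb\}_{p\geq0}\cup\{A^{-p}a\}_{p\geq1}$ that does
not depend on the shifts. Looking at the components in $E_i$ and $F_i$
separately, we see that $A^pz$ is within $4\rho$ of $A^pb+A^{p-n}a$ for
$0\leq p<n$. For large $n$, one of these two summands is small. So all these
points $A^pz$ lie in that neighborhood if $\rho$ is small.
\end{proof}

\begin{lemm}[Closing a swap]\label{l.close}
Let $\{j,k\}=\{i-1,i\}$, and suppose that the matrix of the affine loop from
$a$ to $b$ is a positive $j$-swap $S$. Shift this loop by $A^{-n}a-SA^nb$, and
the other loops by any small vectors. Then for all large $n$:
\begin{enumerate}
\item[(a)] $y=a+A^nb$ is a saddle of stable index $k$ and type $\CC_j$;
\item[(b)] $W^s(y)$ contains $y+v$ for all $v\in E_k$ with
$|v|\leq\rho/(1+\|S\|)$;
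\item[(c)] $W^u(y)$ meets $W^s(P)$ transversely at $b$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $x=b+A^{-n}a$, so that $A^nx=y$. For large $n$, Lemma~\ref{l.shift} gives
\begin{equation}\label{e.model}
\begin{aligned}
h^r(y+v)&=x+Sv &&\text{if } |v|\leq\rho,\\
h^{n\ell}(x+v)&=y+A^nv &&\text{if } |v|\leq\rho \text{ and } |A^nv|\leq\rho.
\end{aligned}
\end{equation}
So $y$ is periodic, with return derivative $A^nS$. Its multipliers are the
numbers $S_{pp}\al_p^n$, $p\neq j,j+1$, and, since $S$ is positive, a purely
imaginary pair of modulus $c\mu^n$. Here $\mu=\sqrt{\al_j\al_{j+1}}$ and $c>0$
does not depend on $n$. As no three $\al_p$ are equal, $\al_p<\mu$ for $p<j$
and $\al_p>\mu$ for $p>j+1$. By \eqref{e.alpha}, $\mu>1$ if $j=i$ and $\mu<1$
if $j=i-1$. This proves (a).

Both $A$ and $S$ preserve $E_k$ and $F_k$. For large $n$ the norm of $A^nS$ on
$E_k\subset E_i$ is less than $1/2$, so (b) follows from \eqref{e.model}.

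For (c) we follow $b=x+v_0$ backwards, where $v_0=-A^{-n}a\in F_i\subset F_k$.
Put $B=A^{-n}S^{-1}$. Since $F_k\subset F_{i-1}$,
$$
|v_0|\leq\al_{i+1}^{-n}|a|,\qquad
|Bv_0|\leq\|S^{-1}\|\,(\al_i\al_{i+1})^{-n}|a|.
$$
Both bounds tend to $0$ as $n\to\infty$. The matrix $B^2$ is diagonal, and by
the list of multipliers its entries on $F_k$ have modulus less than $1$. Hence,
for large $n$, all the vectors $B^pv_0$ and $S^{-1}B^pv_0$, $p\geq0$, have norm
less than $\rho$, and they tend to $0$ as $p\to\infty$. By \eqref{e.model} the
points $x+B^pv_0$ are backward iterates of $b$, so $b\in W^u(y)$. The same holds
for the points of $b+F_k$ near $b$. As $F_k+E_i=\RR^d$, the intersection with
$W^s(P)$ is transverse.
\end{proof}

\subsection{Proof of Proposition~\ref{p.cycle}}\label{ss.pcycle}
Given an open neighborhood $\cU_3$ of $f$, choose open neighborhoods
$\cU_2\supset\cU_1\supset\cU_0$ such that Proposition~\ref{p.minor} holds with
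$\cU=\cU_{p+1}$ and $\cU'=\cU_p$. We start in $\cU_0$, with $P$ diagonal, and
use that proposition three times. All other perturbations are arbitrarily
small, so we stay in $\cU_3$. The start and end of a loop $X$ are denoted by
$a_X$ and $b_X$. Before any shift, all loops are made affine.

\smallskip

\noindent\emph{Step I: Three swaps.}
Proposition~\ref{p.minor} gives a loop $X$ with $\De_i=0$. Shifting it along
$e_i$, we may assume that $b_X$ has a non-zero component in the
$\al_i$-eigenspace of $A$. Rotate the coordinates of this eigenspace so that
the component is a multiple of $e_i$. This changes neither $A$, $E_i$, $F_i$,
nor the condition $\De_i=0$. Now
\begin{equation}\label{e.direction}
\al_i^{-m}A^mb_X\longrightarrow\beta e_i\quad\text{as }m\to\infty,
\quad\text{for some }\beta\neq0,
\end{equation}
and this property survives lengthening. Apply Proposition~\ref{p.minor} twice
more, to get a loop $Y$ with $\De_{i-1}=0$ and a loop $X'$ with $\De_i=0$. By
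Proposition~\ref{p.swap}, we may assume that the matrices $S_X$ and $S_{X'}$
are $i$-swaps and that $S_Y$ is an $(i-1)$-swap.

\smallskip

\noindent\emph{Step II: Two loops ending on one strong stable leaf.}
Shift $X$ by $A^{-m}a_Y$, with $m$ large. By Lemma~\ref{l.shift}, the orbit of
$a_X$ now visits in turn
$$
b_X+A^{-m}a_Y,\qquad a_Y+A^mb_X,\qquad b_Z=b_Y+S_YA^mb_X.
$$
As $S_Y$ preserves $E_i$, the last point lies in $E_i$, close to $b_Y$. So $X$
has been replaced by a loop $Z$ from $a_X$ to $b_Z$, with matrix $S_YA^mS_X$.
The loop $Y$ is unchanged.

Put $w_m=\beta\al_i^mS_Ye_i\in\RR e_{i-1}$. By \eqref{e.direction},
$b_Z=b_Y+w_m+o(|w_m|)$. A fixed neighborhood of $b_Y$ meets the new set $\Ga$
only at $b_Y$ and $b_Z$. Hence the ball of radius $|w_m|/2$ around $b_Y+w_m$
meets it only at $b_Z$. Compose the dynamics with a diffeomorphism supported in
this ball that, near $b_Z$, is the translation taking $b_Z$ to the center. The
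displacement is negligible compared with the radius, so this perturbation is
$C^1$-small for large $m$. The matrix of $Z$ is the same as before, and now
\begin{equation}\label{e.leaf}
b_Z-b_Y\in E_{i-1}.
\end{equation}

Likewise, shifting $X'$ by $A^{-m'}a_Y$ with $m'$ much larger replaces it by a
loop $Z'$ with matrix $S_YA^{m'}S_{X'}$. Its end needs no adjustment.

\smallskip

\noindent\emph{Step III: Choice of signs.}
The matrices of $Z$ and $Z'$ permute the axes $i-1$, $i$, $i+1$ cyclically and
preserve the others. On these three axes each has the form
$$
\begin{pmatrix}0&0&\gamma_3\\ \gamma_1&0&s\\ 0&\gamma_2&t\end{pmatrix}
\qquad\text{with } s=t=0 \text{ and } \gamma_1\gamma_2\gamma_3\neq0.
$$
If we let $s$ and $t$ vary, then for a constant $\kappa\neq0$
$$
(\De_{i-2},\De_{i-1},\De_i,\De_{i+1})
=\kappa\,(\gamma_1\gamma_2\gamma_3,\,-\gamma_2s,\,t,\,1).
$$
For $Z$, keep $t=0$ and take $s$ small with $\gamma_2s<0$. For $Z'$, keep $s=0$
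and take $t$ small with $\gamma_1\gamma_2\gamma_3t>0$.
Proposition~\ref{p.swap} then turns the matrix of $Z$ into a positive $i$-swap
and that of $Z'$ into a positive $(i-1)$-swap. No orbit in $\Ga$ has moved. So
\eqref{e.leaf} still holds once $Y$ is lengthened as much as $Z$.

\smallskip

\noindent\emph{Step IV: The cycle.}
For a large $n$, close $Z$ and $Z'$ as in Lemma~\ref{l.close}, and at the same
time shift $Y$ by $A^{-n}a_Z$.

The point $R=a_Z+A^nb_Z$ is a saddle of stable index $i-1$ and type $\CC_i$,
and $W^u(R)$ meets $W^s(P)$. The orbit of $a_Y\in W^u(P)$ visits
$b_Y+A^{-n}a_Z$ and then
$$
a_Z+A^nb_Y=R+A^n(b_Y-b_Z).
$$
By \eqref{e.leaf} and Lemma~\ref{l.close}(b), this point lies in $W^s(R)$. Thus
$P$ and $R$ form a heterodimensional cycle.

The point $Q=a_{Z'}+A^nb_{Z'}$ is a saddle of stable index $i$ and type
$\CC_{i-1}$, and $W^u(Q)$ meets $W^s(P)$ transversely. By
Lemma~\ref{l.close}(b), $W^s(Q)$ contains a neighborhood of $a_{Z'}$ in
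$a_{Z'}+E_i$, so it meets $W^u(P)$ transversely. Hence $Q$ is homoclinically
related to $P$. \qed

\section{Robust cycles and tangencies: Proof of Theorem~\ref{t.main}}
\label{s.robust}

\subsection{Placing the new saddle in the class}

\begin{lemm}\label{l.inside}
Let $L$ and $K$ be transitive hyperbolic sets of $g$, of stable indices $k+1$
and $k$, that form a heterodimensional cycle. Let $P\in L$ and $R\in K$ be
periodic, with $R$ of type $\CC_{k+1}$. Then for some $h$ arbitrarily close to
$g$ the saddles $P_h$ and $R_h$ form a heterodimensional cycle and
$R_h\in H(P_h,h)$.
\end{lemm}

\begin{proof}
Take $z\in W^u(L)\cap W^s(K)$ and $y\in W^u(K)\cap W^s(L)$. Both points are
isolated in the compact set formed by $L$, $K$, and their two orbits. By
shadowing, arbitrarily close to $z$ there are points $z'\in W^u(P)$ and
$z''\in W^s(R)$ whose strict past and strict future, respectively, avoid fixed
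balls around $z$ and $y$. Push $z'$ to $z''$ inside the first ball, and do the
analogous thing at $y$. Now $P$ and $R$ form a cycle.

By Lemma~\ref{l.franks}, make the return map $B$ at $R$ linear in a chart, with
$\arg\la_{k+1}(R)\notin\pi\mathbb Q$. This moves compact parts of the invariant
manifolds arbitrarily little, so two more pushes restore the cycle. Write
$\RR^d=E^s\oplus E^c\oplus E^{uu}$, where $E^c$ is the plane of $\la_{k+1}$ and
$\la_{k+2}$, and $E^{uu}$ may be zero. Now let $z\in W^u(P)\cap E^s$ and
$y\in W^s(P)\cap(E^c\oplus E^{uu})$ denote heteroclinic points in the chart.
Small perturbations just before $z$ and just after $y$ put them in general
position:
\begin{itemize}
\item $W^u(P)$ contains a flat disk $D$ centered at $z$ with direction
$G\oplus\RR w$, where $G$ is complementary to $E^s\oplus E^c$ and
$w\in(E^s\oplus E^c)\setminus E^s$;
\item the component $y^c$ of $y$ in $E^c$ is non-zero, and $W^s(P)$ is
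transverse at $y$ to the subspace $\Pi=\RR y^c\oplus E^{uu}$.
\end{itemize}
These properties persist when $z$ and $y$ are replaced by $B^pz$ and $B^{-p}y$.
So we may take both points as close to $R$ as we like.

As $n\to\infty$ we have $B^nz\to0$ and $B^nG\to E^{uu}$, and $B^n$ expands
$G\oplus\RR w$ exponentially. The rotation on $E^c$ is irrational, so
$B^n(\RR w)\to\RR y^c$ along a subsequence. Hence iterates of $D$ contain disks
converging in the $C^1$ topology to a disk of $\Pi$ that has $y$ in its
interior. They cut $W^s(P)$ transversely at points tending to $y$. So $y$
belongs to the homoclinic class of $P$, and therefore so does $R$.
\end{proof}

Proposition~\ref{p.cycle} and this lemma, applied to the orbits of $P$ and $R$,
already prove the first assertion of Theorem~\ref{t.main}.

\subsection{End of the proof}\label{ss.proof}
Start from Proposition~\ref{p.cycle}, close enough to $f$ for the class of $P$
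to be non-trivial. Theorem~\ref{t.bdk} gives a non-empty open set $\cV$,
arbitrarily close to $f$, on which transitive hyperbolic sets $L\ni P$ and
$K\ni R$ form a heterodimensional cycle. (We omit the subscripts of
continuations.) The types of $Q$ and $R$ and the homoclinic relation between
$Q$ and $P$ are open conditions, so we may assume that they hold on $\cV$. By
(F3), after enlarging $L$ and shrinking $\cV$, we may also assume $Q\in L$.

By Lemma~\ref{l.inside}, the condition $R\in H(P,g)$ is dense in $\cV$. For
$g^{-1}$, the sets $K$ and $L$ have stable indices $d-i+1$ and $d-i$, and $Q$
has type $\CC_{d-i+1}$. So the same lemma shows that the condition
$Q\in H(R,g)$ is dense in $\cV$. Both conditions define $G_\delta$ sets, since
having a transverse homoclinic point at distance less than $1/n$ from a given
saddle is an open property. Hence both hold for some $g_0\in\cV\cap\cR$, with
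$\cR$ as in Theorem~\ref{t.bd}.

The class $H(P,g_0)$ contains $R$, which has stable index $i-1$ and type
$\CC_i$. The class $H(R,g_0)$ contains $Q$, which has stable index $i$ and type
$\CC_{i-1}$. Theorem~\ref{t.bd} therefore applies to both $P$ and $R$. It gives
transitive hyperbolic sets $L'\ni P$ and $K'\ni R$ with robust homoclinic
tangencies. By (F3), $L\cup L'$ and $K\cup K'$ are contained in transitive
hyperbolic sets, and these inherit the robust cycle and the robust tangencies.

Finally, apply Lemma~\ref{l.inside} once more at $g_0$. We get $g$ for which
$P_g$ and $R_g\in H(P_g,g)$ form a heterodimensional cycle. If $g$ is close
enough to $g_0$, it keeps all the robust properties. This proves
Theorem~\ref{t.main}. \qed

\subsection{Proof of Remark~\ref{r.weak}}\label{ss.weak}
The neighborhood $\cU_0$ of Section~\ref{ss.pcycle} was chosen using only (1)
and (2). We first find a diffeomorphism in $\cU_0$ with a saddle $O$ that is
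homoclinically related to $P$ and satisfies (3). Take $O$ from (3') with
$\delta$ small. We may suppose that $\chi_i(O)+\chi_{i+1}(O)=-2s$ with
$0<s\leq\delta/2$. By Lemma~\ref{l.franks} we may also suppose that $f$ is
linear in exponential charts along the orbit of $O$.

In each of these charts, compose $f$ with $v\mapsto e^{s\psi(|v|/\sigma)}v$,
where $\psi\colon\RR\to[0,1]$ is a fixed bump function equal to $1$ near $0$.
The $C^1$ size of this change is $O(\delta)$ for all small $\sigma>0$. It adds
$s$ to each exponent, so $O$ now satisfies (3). The inserted maps preserve the
stable and unstable subspaces and multiply norms by factors in $[1,e^s]$, while
the old exponents satisfy $\chi_i+s=(\chi_i-\chi_{i+1})/2<0$. So for small
$\sigma$ the local invariant manifolds of $O$ are unchanged, and $O$ remains
homoclinically related to $P$.

Now run Sections~\ref{s.loops} and~\ref{s.cycle} with $O$ in place of $P$,
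adding to $\Ga$ the orbit of $P$ and two transverse heteroclinic orbits that
relate it to $O$. Then $H(O,g)=H(P_g,g)$ at every stage, which is all that
Proposition~\ref{p.minor} needs. In Section~\ref{ss.proof}, apply
Theorem~\ref{t.bdk} to $O$ and $R$, and enlarge $L$ to contain both $P$ and
$Q$. The rest is unchanged. \qed

\end{document}
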